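\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\R{\mathbf{R}}
\def\RP{\mathbf{RP}}
\def\k{\mathbf{k}}
\def\e{\mathbf{e}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short computation of the degrees\\ of real Wronski maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eremenko and Gabrielov showed that the degree of a real Wronski map is a
signed count of rectangular standard Young tableaux. We give a short proof.
In spherical coordinates the Wronski map becomes a map from a cube to a
hemisphere, and restricting it to the boundary gives the recurrence that
determines the signed count.
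\end{abstract}

\section{Introduction}

Let $m,p\geq 2$, and let $P_n$ be the space of real polynomials of degree at
most $n$. The Wronskian of $f_1,\ldots,f_p\in P_{m+p-1}$ is
$$W(f_1,\ldots,f_p)=\det\left(f_j^{(p-i)}\right)_{1\leq i,j\leq p}.$$
(Listing the derivatives in decreasing order affects only a constant sign.)
On monomials it reduces to a Vandermonde determinant:
$$W(z^{k_1},\ldots,z^{k_p})=V(\k)z^n,\qquad
V(\k)=\prod_{i<j}(k_i-k_j),\qquad n=\sum_i k_i-\binom p2 .$$
Hence, by multilinearity, if $f_i=a_iz^{k_i}+\text{lower terms}$ for each $i$,
then
\begin{equation}\label{lead}
W(f_1,\ldots,f_p)=V(\k)\,a_1\cdots a_p\,z^n+\text{lower terms}.
\end{equation}
In this formula the $a_i$ may vanish, and the $k_i\geq0$ need not be distinct.

Let $G$ be the Grassmannian of $p$-dimensional subspaces of $P_{m+p-1}$.
A change of basis in a subspace multiplies the Wronskian by a non-zero
constant. Applying (\ref{lead}) to a basis with distinct degrees, we see that
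this Wronskian is a non-zero element of $P_{mp}$. So $W$ induces the
{\em real Wronski map}
$$\phi:G\to\mathbf{P}(P_{mp})=\RP^{mp}.$$
In \cite{EG} the same map is written on $G_\R(m,m+p)$, which is identified with
$G$ by taking annihilators.

Let $X\subset G$ be the big cell, formed by the subspaces having a basis of
degrees $m+p-1,\ldots,m$, and let $Y\subset\RP^{mp}$ be the set of classes of
polynomials of exact degree $mp$. Both are diffeomorphic to $\R^{mp}$.
Formula (\ref{lead}) gives $\phi^{-1}(Y)=X$, so $\phi:X\to Y$ is proper. Its
{\em degree} is
\begin{equation}\label{degree}
\deg\phi=\sum_{x\in\phi^{-1}(y)}\sgn\det\phi'(x),
\end{equation}
where $y\in Y$ is any regular value. Only the sign of this integer depends on
the orientations of $X$ and $Y$.

Apart from Sard's theorem, we need one textbook fact about degrees.
\medskip

\noindent{\bf Theorem A} {\em Let $B$ and $B'$ be oriented closed topological
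balls of dimension $n\geq2$, with boundaries oriented by the same rule. A
continuous map $(B,\partial B)\to(B',\partial B')$ has the same degree as its
restriction $\partial B\to\partial B'$.}
\medskip

This is the naturality of the isomorphism
$H_n(B,\partial B)\to H_{n-1}(\partial B)$. Each of the two degrees is the sum
of the local degrees over any finite fiber, taken over an interior point in the
case of the ball. At a point where the map is smooth and non-critical, the
local degree is the sign of the Jacobian, as in (\ref{degree}). See
\cite[Section 2.1 and Proposition 2.30]{Hatcher}.

The answer is expressed in terms of the following objects. By a {\em partition}
we mean an integer vector $\lambda$ with
$m\geq\lambda_1\geq\ldots\geq\lambda_p\geq0$. We put $|\lambda|=\sum\lambda_i$
and $\lambda_{p+1}=0$. A word $\sigma$ in the letters $1,\ldots,p$ is a
{\em ballot sequence} if, for each $i<p$, every initial segment contains at
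least as many letters $i$ as letters $i+1$. Let $\Sigma_\lambda$ be the set of
ballot sequences in which each letter $i$ appears $\lambda_i$ times. These words
encode the standard Young tableaux of shape $\lambda$: the entry $j$ lies in row
$\sigma_j$. Let $\inv\sigma$ be the number of pairs $j<l$ with
$\sigma_j>\sigma_l$, and put
$$I_\lambda=\sum_{\sigma\in\Sigma_\lambda}(-1)^{\inv\sigma},\qquad
I(m,p)=\left|I_{(m,\ldots,m)}\right|.$$
Our purpose is to give a short proof of the following result.

\begin{theorem}[Eremenko and Gabrielov \cite{EG}]\label{main}
$\deg\phi=\pm I(m,p)$.
\end{theorem}

White \cite{White} evaluated $I(m,p)$ and found that it is non-zero exactly when
$m+p$ is odd. Since $\phi(G)$ is closed, one obtains, as in \cite{EG},

\begin{corollary}
For odd $m+p$, every regular value in $Y$ has at least $I(m,p)>0$ real
preimages, and $\phi(G)=\RP^{mp}$.\hfill$\Box$
\end{corollary}

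The proof of Theorem \ref{main} in \cite{EG} takes a polynomial whose roots lie
on widely separated scales. It constructs one preimage for each tableau by
successive perturbations, follows the asymptotics of the Jacobian, and uses
Schubert's formula for the complex degree to show that no preimage is missing.
Soprunova and Sottile \cite{SS} gave a second proof. They degenerate the
Grassmannian to a toric variety and then to a union of coordinate subspaces, and
study orientations of double covers of real toric varieties. Levinson and
Purbhoo \cite{LP} deduced the result from their analysis of paths between points
of special fibers, which is carried out over a moduli space of stable curves.
For degrees over other fields, see \cite{Br,BL}.

The proof below uses no degeneration and no complex count, and it never locates
a fiber. We parametrize $X$ by the interior of a cube and apply Theorem A to the
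faces of this cube. Formula (\ref{lead}) shows which facets contribute, and the
signs $(-1)^{\inv\sigma}$ come from the usual signs in the boundary of a cube.

The parametrization is not new. It combines the orthonormal bases of
\cite[\S 6]{MS} with spherical coordinates. Rabelo and San Martin \cite{RS} used
such cubes to compute the homology of real flag manifolds, and for Grassmannians
the same products of rotations appear in Berry and Tilton \cite{BT}. We prove
the little that we need about them. Induction over Schubert cells, one box at a
time, is the classical way to find the complex degree, and it also underlies the
real constructions of \cite{Sottile} and \cite{EG}. What we add is the
observation that, on these cubes, the inductive step for the real degree is an
instance of Theorem A.

Section 2 contains the proof. Section 3 treats the global definition of the
degree and other projections of $G$.

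\section{Computation of the degree}

We give polynomials the scalar product in which the monomials are orthonormal.
Let $D_n$ be the closed hemisphere formed by the unit vectors of $P_n$ whose
coefficient at $z^n$ is non-negative. Its boundary is the unit sphere of
$P_{n-1}$, so $D_{n-1}\subset\partial D_n$. The relative interior of a
hemisphere or a cube is marked by $^\circ$.

Let $R_k(t)$ be the rotation of the plane $\spn(z^{k-1},z^k)$ that takes
$z^{k-1}$ to $z^{k-1}\cos t+z^k\sin t$, extended by the identity on the other
monomials. Let $Q$ be the cube of $p\times m$ matrices $\theta=(\theta_{ij})$
with entries in $[0,\pi]$. For $\theta\in Q$ and $1\leq i\leq p$ put
\begin{gather*}
T_i=R_{p-i+m}(\theta_{im})\cdots R_{p-i+2}(\theta_{i2})\,R_{p-i+1}(\theta_{i1}),\\
u_i=T_i\,z^{p-i},\qquad f_i=T_pT_{p-1}\cdots T_{i+1}\,u_i .
\end{gather*}
Explicitly, with $c_j=\cos\theta_{ij}$ and $s_j=\sin\theta_{ij}$,
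\begin{equation}\label{spherical}
u_i=z^{p-i}\left(c_1+s_1c_2\,z+\ldots+s_1\cdots s_{m-1}c_m\,z^{m-1}
+s_1\cdots s_m\,z^m\right).
\end{equation}
These are the usual spherical coordinates. Thus $u_i$, as a function of the
$i$-th row of $\theta$, is a diffeomorphism of $(0,\pi)^m$ onto the open
hemisphere $z^{p-i}D_m^\circ$.

Since $T_l$ fixes $z^{p-i}$ for $l<i$, we have $f_i=T_p\cdots T_1z^{p-i}$.
So $f_1,\ldots,f_p$ are orthonormal, and their Wronskian is never zero. We obtain
a smooth map on the whole closed cube,
$$\Phi(\theta)=w/\|w\|,\qquad\text{where}\quad w=W(f_1,\ldots,f_p).$$

\begin{lemma}\label{chart}
The map $\theta\mapsto\spn(f_1,\ldots,f_p)$ is a diffeomorphism of $Q^\circ$
onto $X$.
\end{lemma}

{\em Proof.} By the Gram--Schmidt process, each point of $X$ has a unique
orthonormal basis $g_1,\ldots,g_p$ with $g_i\in D^\circ_{m+p-i}$, and this basis
depends smoothly on the point. The orthogonal map $A_i=T_p\cdots T_{i+1}$ fixes
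$z^k$ for $k\geq m+p-i$, so it maps $D^\circ_{m+p-i}$ onto itself. Hence
$f_1,\ldots,f_p$ is a basis of this kind whenever $\theta\in Q^\circ$.

Conversely, given $g_1,\ldots,g_p$, we solve the equations $f_i=g_i$ in the order
$i=p,\ldots,1$. Once the rows $p,\ldots,i+1$ of $\theta$ are known, the equation
for row $i$ is $u_i=A_i^{-1}g_i$. The right side belongs to $D^\circ_{m+p-i}$ and
is orthogonal to $A_i^{-1}g_l=z^{p-l}$ for all $l>i$, so it belongs to
$z^{p-i}D_m^\circ$. Therefore there is exactly one solution in $(0,\pi)^m$, and
it depends smoothly on the data.\hfill$\Box$
\medskip

To a partition $\lambda$ we attach the face
$$Q_\lambda=\{\theta\in Q:\ \theta_{ij}=0\ \text{ for }\ j>\lambda_i\}.$$
It is a cube of dimension $|\lambda|$, with one coordinate for each box of the
Young diagram of $\lambda$. Let $\e_i$ be the $i$-th unit vector of $\R^p$. If
$\lambda_i>\lambda_{i+1}$, then $\lambda-\e_i$ is a partition, and
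$Q_{\lambda-\e_i}$ is the facet $\theta_{i,\lambda_i}=0$ of $Q_\lambda$.

\begin{lemma}\label{faces}
Let $\lambda$ be a partition with $|\lambda|=n\geq1$.

{\rm (a)} $\Phi(Q_\lambda^\circ)\subset D_n^\circ$ and
$\Phi(\partial Q_\lambda)\subset\partial D_n$.

{\rm (b)} If $n\geq2$, the preimage of $D_{n-1}^\circ$ in $\partial Q_\lambda$ is
the union of the open facets $Q^\circ_{\lambda-\e_i}$ with
$\lambda_i>\lambda_{i+1}$.
\end{lemma}

{\em Proof.} Let $\theta\in Q_\lambda$ and $k_i=\lambda_i+p-i$, so that
$k_1>\ldots>k_p>k_{p+1}=-1$. The orthogonal maps $T_{i+1},\ldots,T_p$ now fix
every $z^k$ with $k>k_{i+1}$. Consequently
\begin{equation}\label{same}
f_i\ \text{ and }\ u_i\ \text{ have the same coefficient at }z^k
\ \text{ for }\ k>k_{i+1}.
\end{equation}
By (\ref{spherical}), then,
$$f_i=a_iz^{k_i}+\text{lower terms},\qquad
a_i=\prod_{j\leq\lambda_i}\sin\theta_{ij}.$$
By (\ref{lead}), $w\in P_n$, and the coefficient of $w$ at $z^n$ is
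\begin{equation}\label{top}
V(\k)\prod_{i}\prod_{j\leq\lambda_i}\sin\theta_{ij},\qquad\text{where}\quad
V(\k)>0.
\end{equation}
This is positive on $Q_\lambda^\circ$ and zero on $\partial Q_\lambda$, which
proves (a).

Let $\theta\in\partial Q_\lambda$, and choose $i$ with $a_i=0$. Then
$\lambda_i\geq1$ and $f_i=bz^{k_i-1}+\text{lower terms}$, for some real $b$.
Using (\ref{lead}) again, we find that the coefficient of $w$ at $z^{n-1}$ is
$$V(\k-\e_i)\,b\prod_{l\neq i}a_l .$$
Suppose that $\Phi(\theta)\in D_{n-1}^\circ$, so that this number is positive.
Then $V(\k-\e_i)\neq0$, and hence $k_i-1>k_{i+1}$. This means that
$\lambda_i>\lambda_{i+1}$ and $V(\k-\e_i)>0$. It also allows us to find $b$ from
(\ref{same}) and (\ref{spherical}):
$$b=\cos\theta_{i,\lambda_i}\prod_{j<\lambda_i}\sin\theta_{ij}.$$
All the sines are non-negative. So $\cos\theta_{i,\lambda_i}>0$, and the other
$n-1$ coordinates of $\theta$ in $Q_\lambda$ lie in $(0,\pi)$. As $a_i=0$, we
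must have $\theta_{i,\lambda_i}=0$. Thus $\theta\in Q^\circ_{\lambda-\e_i}$. The
opposite inclusion in (b) is part (a) for $\lambda-\e_i$.\hfill$\Box$
\medskip

We orient $Q_\lambda$ by listing its coordinates row by row:
$$\theta_{11},\ldots,\theta_{1,\lambda_1},\ \theta_{21},\ldots,
\theta_{2,\lambda_2},\ \ldots,\ \theta_{p1},\ldots,\theta_{p,\lambda_p}.$$
A basis tangent to a boundary is called positive if appending an inward vector
at the end gives a positive basis. We orient the arc $D_1$ from $1$ to $-1$, and
then each $D_n$ in turn so that the orientation of $\partial D_n$ extends that of
$D_{n-1}$.

\begin{proposition}\label{prop}
For every partition $\lambda$ with $|\lambda|=n\geq1$, the degree $d_\lambda$ of
$\Phi:(Q_\lambda,\partial Q_\lambda)\to(D_n,\partial D_n)$ equals $I_\lambda$.
\end{proposition}

{\em Proof.} If $n=1$, then $f_1=z^{p-1}\cos\theta_{11}+z^p\sin\theta_{11}$ and
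$f_i=z^{p-i}$ for $i>1$. So $\Phi$ sends the endpoints $0$ and $\pi$ to $1$ and
$-1$, and $d_\lambda=1=I_\lambda$.

Let $n\geq2$. By Theorem A, $d_\lambda$ is the degree of
$\Phi:\partial Q_\lambda\to\partial D_n$. We compute it at a point of
$D_{n-1}^\circ$ which is a regular value for the restrictions of $\Phi$ to all
the facets $Q^\circ_{\lambda-\e_i}$ with $\lambda_i>\lambda_{i+1}$. By Lemma
\ref{faces}(b), the whole fiber lies in these facets. The inward vector along
$Q_{\lambda-\e_i}$ is $\partial/\partial\theta_{i,\lambda_i}$, and
$\theta_{i,\lambda_i}$ is followed in our list by
$\lambda_{i+1}+\ldots+\lambda_p$ coordinates. So the boundary orientation of this
facet is $(-1)^{\lambda_{i+1}+\ldots+\lambda_p}$ times its own orientation, and
\begin{equation}\label{rec}
d_\lambda=\sum_{i:\ \lambda_i>\lambda_{i+1}}
(-1)^{\lambda_{i+1}+\ldots+\lambda_p}\,d_{\lambda-\e_i}.
\end{equation}

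The words of $\Sigma_\lambda$ are obtained, each exactly once, by choosing $i$
with $\lambda_i>\lambda_{i+1}$ and appending the letter $i$ to a word of
$\Sigma_{\lambda-\e_i}$. The appended letter forms an inversion with each of the
$\lambda_{i+1}+\ldots+\lambda_p$ larger letters. Hence the numbers $I_\lambda$
also satisfy (\ref{rec}), and $d_\lambda=I_\lambda$ by induction.\hfill$\Box$
\medskip

{\em Proof of Theorem \ref{main}.} For $\lambda=(m,\ldots,m)$ we have
$Q_\lambda=Q$. Identify $Q^\circ$ with $X$ by Lemma \ref{chart}, and
$D_{mp}^\circ$ with $Y$ by sending a polynomial to its class. Then $\Phi$ becomes
$\phi$, and Proposition \ref{prop} gives $\deg\phi=\pm I(m,p)$.\hfill$\Box$
\medskip

{\em Remark.} The proof in \cite{EG} also yields a polynomial with at least
$\card\Sigma_{(m,\ldots,m)}$ real preimages, a result due to Sottile
\cite{Sottile}. His induction is easily carried out on the cube. Suppose that
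$y_{n-1}\in D_{n-1}^\circ$ has at least $\card\Sigma_\mu$ non-critical preimages
in $Q_\mu^\circ$ for every $\mu$ with $|\mu|=n-1$; for $y_1$ any regular value
will do. By (\ref{top}), the coefficient of $\Phi$ at $z^n$ vanishes on the facet
$Q^\circ_{\lambda-\e_i}$ of $Q_\lambda$ and has a positive inward derivative
there. So $\Phi:Q_\lambda\to D_n$ is a local diffeomorphism at each of those
preimages in this facet. Any $y_n\in D_n^\circ$ close enough to $y_{n-1}$
therefore has at least $\sum_i\card\Sigma_{\lambda-\e_i}=\card\Sigma_\lambda$
non-critical preimages in $Q_\lambda^\circ$, for every $\lambda$ with
$|\lambda|=n$.

\section{Further comments}

\noindent
1. Section 3 of \cite{EG} defines the degree of $\phi$ on the whole Grassmannian,
and Theorem \ref{main} holds for that definition too. When $G$ is orientable,
the degree is again the sum (\ref{degree}), and an orientation of $G$ restricts
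to one of the two orientations of $X$. Otherwise it is the degree of a lift of
$\phi$ to the orientation double covers which commutes with the covering
involutions. Over $X$ and over $Y$ these covers have two sheets each, and such a
lift sends the two sheets over $X$ to different sheets over $Y$. Since
$\phi^{-1}(Y)=X$, its degree is (\ref{degree}) up to sign.
\medskip

\noindent
2. The proof used only that $W$ is alternating and multilinear, and that it takes
$(z^{k_1},\ldots,z^{k_p})$, for $k_1>\ldots>k_p$, to a polynomial of degree
$\sum k_i-\binom p2$ with a positive leading coefficient. For any map with these
properties, (\ref{lead}) holds for $k_1\geq\ldots\geq k_p$, where $V(\k)$ now
denotes this leading coefficient, or $0$ if two of the $k_i$ coincide. So every
linear projection of $G$ defined by such a map has degree $\pm I(m,p)$; compare
the weighted Wronski projections of \cite{SS}. An example is the Casorati
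determinant $\det\left(f_j(z+p-i)\right)$, which row operations turn into the
Wronskian with finite differences in place of derivatives.

\end{document}
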